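\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\comp}[1]{{#1}^{\mathrm{c}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\KG}{KG}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Borel chromatic numbers of free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Marks's lower bound for the Borel chromatic number of a free
product, and answer his two questions about its sharpness. By playing games
along bi-infinite paths, we also compute the Borel chromatic number of every
free product of two cyclic groups.
\end{abstract}

\maketitle

\section{Introduction}

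By a \define{marked group} we mean a nontrivial group $\Gamma$ together with a
finite set of nonidentity generators. A free Borel action of $\Gamma$ on a
standard Borel space determines a graph, in which $x$ is joined to
$\gamma \cdot x$ for each generator $\gamma$. This graph is regular, and we
call its degree the \define{degree} of $\Gamma$. The \define{Borel chromatic
number} $\chi_B(\Gamma)$ is the least $k$ such that all these graphs have
Borel $k$-colorings. It is enough to color the free part of the shift
$\N^\Gamma$, so this is the number written $\chi_B(G(\Gamma,\N))$
in~\cite{M}. Kechris, Solecki, and Todorcevic~\cite{KST} showed that
$\chi_B(\Gamma) \leq d+1$ when $\Gamma$ has degree $d$.

A free product is marked by the union of the generating sets of its factors.
Marks used Borel determinacy to prove the first of the following
inequalities. The second comes from taking the product of two colorings.

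\begin{thm}[Marks~\cite{M}]\label{marks}
  If $\chi_B(\Gamma) = a$ and $\chi_B(\Delta) = b$, then
  \[a + b - 1 \leq \chi_B(\Gamma * \Delta) \leq ab.\]
\end{thm}

He asked whether the lower bound is ever exceeded, and whether the upper bound
is ever attained~\cite[Questions 3.4 and 3.6]{M}. He suggested that the upper
bound should be attained when $ab$ is at most the degree of $\Gamma*\Delta$,
and named even cyclic groups and the groups $\Z^n$ as test cases. His method
has since been extended to countably many factors~\cite{M2}, to general local
problems on regular trees~\cite{BCGGRV1}, and to homomorphism
graphs~\cite{BCGGRV2}. As far as we know, both questions have remained open.

Our first result strengthens the lower bound using list colorings. Let $\cL$
be a family of subsets of $k = \{0, \ldots, k-1\}$. Say $\Gamma$ is
\define{$\cL$-choosable} if for every free Borel action of $\Gamma$ on a space
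$W$ and every Borel $L \colon W \to \cL$, there is a Borel coloring $c$ with
$c(w) \in L(w)$ for all $w$. Let $\cL^*$ consist of the subsets of $k$ that
meet every member of $\cL$. Define $\lambda(\Gamma,\Delta)$ to be the least
$k$ for which there is an $\cL$ such that $\Gamma$ is $\cL$-choosable and
$\Delta$ is $\cL^*$-choosable. Finally, if $\Delta$ has generating set $S$,
its \define{blow-up} $\Delta[m]$ is $\Delta \times \Z/m\Z$ with generating set
$S \times \Z/m\Z$.

\begin{thm}\label{list_bound}
  If $\chi_B(\Gamma) = a$ and $\chi_B(\Delta) = b$, then
  \[\chi_B(\Gamma * \Delta) \geq \lambda(\Gamma,\Delta) \geq a + b - 1.\]
  The first inequality is an equality in each of the following cases:
  \begin{enumerate}
    \item $\Delta$ is finite and $\Gamma$ has degree $a-1$.
    \item $\Delta = \Delta_0[m]$, where $\Delta_0$ is finite and
    $m \geq 2^{ab}$.
  \end{enumerate}
\end{thm}

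The definition of $\lambda$ is a counterpart, for free products, of the
playability condition of Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n}, and
Vidny\'anszky~\cite{BCGGRV1}. Theorem~\ref{list_bound} gives positive answers
to both of Marks's questions, and one of the two factors may be prescribed.

\begin{thm}\label{product}
  Let $\Gamma$ be any marked group, and let $a = \chi_B(\Gamma)$.
  \begin{enumerate}
    \item For every $b \geq 2$ there is a finite marked group $\Delta$ with
    $\chi_B(\Delta) = b$ and $\chi_B(\Gamma * \Delta) = ab$.
    \item If $\Delta$ is finite and its degree is large enough in terms of
    $a$, then $\chi_B(\Gamma*\Delta) \geq 2a$.
  \end{enumerate}
\end{thm}

List colorings do not settle Marks's first test case. Even cycles can be
colored from any lists of size two~\cite{ERT}, so
$\lambda(\Z/m\Z,\Z/n\Z) = 3$ for all even $m$ and $n$. To go further, we cut
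each cycle into arcs that are controlled by different players. We then combine
winning strategies along a bi-infinite path that passes from one factor to
another, and apply the Baire category theorem to the space of such paths. This
yields the following.

\begin{thm}\label{cyclic}
  Let $G$ be a free product of finitely many cyclic groups, each marked with
  one generator. Let $d$ be its degree, and suppose that exactly $r \geq 1$ of
  the factors have finite even order greater than $2$. If $r \leq 2$, or if
  these $r$ orders are all at least $4r-2$, then $\chi_B(G) = d$.
\end{thm}

Here Theorem~\ref{marks} gives only $\chi_B(G) \geq d + 1 - r$, which is sharp
when $r = 0$. So $\chi_B$ is now known for all free products of two cyclic
groups. In particular $\chi_B(\Z/m\Z * \Z/m\Z) = 4$ for all even $m \geq 4$,
as Marks expected, and the first inequality of Theorem~\ref{list_bound} can be
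strict. In fact, his suggestion is exactly right when $a = b = 2$.

\begin{thm}\label{bipartite}
  Suppose $\chi_B(\Gamma) = \chi_B(\Delta) = 2$. Then
  $\chi_B(\Gamma*\Delta) = 4$ if $\Gamma * \Delta$ has degree at least $4$,
  and $\chi_B(\Gamma*\Delta) = 3$ otherwise.
\end{thm}

It fails, however, in his second test case. Since $\chi_B(\Z^n) = 3$
by~\cite{CU, GJKS}, the bounds of Theorem~\ref{marks} for $\Z^m * \Z^n$ are
$5$ and $9$.

\begin{thm}\label{lattices}
  For all $m, n \geq 1$ we have $\chi_B(\Z^m * \Z^n) \leq 7$. Equality holds
  whenever $\max(m,n)$ is sufficiently large.
\end{thm}

Finally, we realize all but at most $\max(0,b-3)$ of the $(a-1)(b-1)+1$ values
that Theorem~\ref{marks} allows.

\begin{thm}\label{range}
  Let $a \geq b \geq 2$. Suppose $k \in \{a+b-1, a+b\}$ or
  $a + 2b - 2 \leq k \leq ab$. Then there are marked groups with
  $\chi_B(\Gamma) = a$, $\chi_B(\Delta) = b$, and
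  $\chi_B(\Gamma * \Delta) = k$.
\end{thm}

We have not been able to realize the remaining values, or to remove the
hypothesis on the orders from Theorem~\ref{cyclic} when $r \geq 3$. These
problems are stated at the end of the paper.

\subsection{Notation and conventions}

The identity of a group is $e$, and the set of points with trivial stabilizer
in a space $X$ is $\Free(X)$. Cyclic groups are marked with one generator and
$\Z^n$ with its standard basis. The exception is $K_b$, which denotes both the
complete graph on $b$ vertices and the group $\Z/b\Z$ marked with all its
nonidentity elements.

As in~\cite{KS}, we say \define{$(s,k)$-choosable} when the lists are the
$s$-element subsets of $k$. For a finite group, $\chi_B$ and choosability
agree with the ordinary notions for its Cayley graph. Note that $\cL^{**}$
consists of the sets that contain a member of $\cL$. Hence $\lambda$ is
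symmetric in its two arguments.

\section{The main lemmas}
\label{sec:main}

Let $G = \Gamma_1 * \cdots * \Gamma_r$, where $r \geq 2$. We call the elements
of $G$ \define{vertices}, and the cosets $g\Gamma_i$ \define{blocks} of index
$i$. Joining each vertex to the $r$ blocks that contain it gives a tree $T$.

For each $i$, fix a closed shift-invariant set
$Z_i \subseteq \Free(2^{\Gamma_i})$ into which every free Borel action of
$\Gamma_i$ has an equivariant Borel map. If $\Gamma_i$ is finite, take the
characteristic functions of singletons. If $\Gamma_i$ is infinite, such a set
exists by a theorem of Seward and Tucker-Drob~\cite[Theorem 1.1]{STD}.

A \define{site} is a pair $(g,i)$ with $g \in G$ and $0 \leq i \leq r$. The
site $(g,0)$ is located at the vertex $g$, and for $i \geq 1$ the site $(g,i)$
is located at the block $g\Gamma_i$. A \define{configuration} is a function
$x$ from sites to $\N$ such that $\gamma \mapsto x(g\gamma,i)$ lies in $Z_i$
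for all $g$ and all $i \geq 1$. We call $x(g,0)$ the \define{label} of $g$.
The group $G$ acts on sites by left multiplication, and on the space $X$ of
configurations by $(h \cdot x)(g,i) = x(h^{-1}g,i)$. Each $\Gamma_i$ acts
freely on $X$, although $G$ does not.

When a game produces a configuration that is not free, we must decide who is
at fault. For this we use the following refinement
of~\cite[Lemma 2.3]{M}, whose proof is at the end of the section.

\begin{lemma}\label{pointers}
  For $x \in X \setminus \Free(X)$ we can choose, in a Borel and equivariant
  way, one block at each vertex, into which that vertex \define{points}, and
  one vertex in each finite block, called its \define{exit}, so that:
  \begin{enumerate}
    \item Every block has a vertex that does not point into it. The exit of a
    finite block is such a vertex.
    \item Suppose all the $\Gamma_i$ are finite, and
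    $v_0, B_0, v_1, B_1, \ldots$ is a ray in $T$ on which each $v_n$ points
    into $B_n$. Then the labels of the $v_n$ are bounded.
  \end{enumerate}
\end{lemma}

Let $T_i$ be the set of sites located in the component of $T - e$ that
contains the block $\Gamma_i$. We divide $T_i$ into \define{sectors}. If
$\Gamma_i$ is infinite, then $T_i$ is a single sector. If $\Gamma_i$ is
finite, one sector is the set $C_i$ of sites located at the block $\Gamma_i$.
The others are the sets $[\gamma]$ for $\gamma \in \Gamma_i \setminus \{e\}$,
where $[\gamma]$ consists of the sites located in the component of $\gamma$
when this block is deleted from $T$. The sectors partition the sites other
than $(e,0)$. A \define{coalition} is a union $Y$ of sectors, and $\comp{Y}$
is the union of the remaining sectors.

Suppose $x$ is not free and $e$ points into $\Gamma_i$. If $\Gamma_i$ is
infinite, we say $x$ \define{blames} the sector $T_i$. If $\Gamma_i$ is finite
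with exit $\gamma$, then $x$ blames $[\gamma]$.

Next we fix the order of play. Let $|g|$ be word length with respect to the
generators of the infinite factors and all elements of the finite factors. The
\define{level} of a site located at a finite block is the least length of a
vertex of that block. Any other site $(g,i)$ has level $|g|$. We order the
sites other than $(e,0)$ first by level, and then by the $i$ for which they
lie in $T_i$. If $\Gamma_i$ is finite and marked with a single generator
$g_i$, ties within $T_i$ are broken in the order $[g_i], [g_i^2], \ldots$. All
remaining ties are broken arbitrarily. This order has type $\omega$.

Given a coalition $Y$, a Borel set $A \subseteq \Free(X)$, and $q \in \N$, two
players called $Y$ and $\comp{Y}$ build a configuration $x$ with
$x(e,0) = q$. The sites are filled in order, each by the player it belongs to.
The values on each block of index $i$ must remain extendable to an element of
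$Z_i$. Since each block lies in one sector, this rule involves only a player's
own moves. So we may take strategies to be defined, and to move legally,
whatever the opponent does. The player $Y$ wins if $x \in A$, or if $x$ is not
free and blames a sector of $\comp{Y}$. We say $Y$ \define{forces} $A$ from
$q$ if $Y$ has a winning strategy. For each fixed $q$, we have the following.

\begin{enumerate}
  \item[(F1)] Either $Y$ forces $A$, or $\comp{Y}$ forces
  $\Free(X) \setminus A$.
  \item[(F2)] If disjoint coalitions $Y$ and $Y'$ force $A$ and $A'$, then
  $Y \cup Y'$ forces $A \cap A'$.
  \item[(F3)] If all the $\Gamma_i$ are finite and $Y$ forces $A$, then so
  does every coalition containing $Y$.
\end{enumerate}

Here (F1) is Borel determinacy~\cite{Martin}, and for (F2) we follow both
strategies at once. For (F3), it suffices by (F2) to see that every coalition
forces $\Free(X)$. It does so by playing pairwise distinct labels. Indeed, if
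one of its sectors were blamed, then following pointers and exits from $e$
would give a ray into that sector which contradicts Lemma~\ref{pointers}(2).

We will play many of these games at once. Suppose we have a set of vertices
called \define{roots}, and for each root $v$ a coalition $Y_v$ and a strategy
for it. Suppose the translates $vY_v$ are disjoint, and that values are
prescribed at all remaining sites, among them the labels of the roots. Call
$v$ the \define{owner} of the sites in $vY_v$. Say that such a site $s$
\define{depends} on a site $t$ if $v^{-1}t$ precedes $v^{-1}s$. If there is no
infinite chain of dependencies, then recursion gives a unique $x$ such that
each $v^{-1} \cdot x$ follows the strategy of $v$. Each value of $x$ is
determined by finitely much of the data, and translating the data translates
$x$.

Our first use of this construction follows the proof
of~\cite[Lemma 2.1]{M}, except that different roots may now pursue different
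goals.

\begin{lemma}\label{main_list}
  If $\chi_B(\Gamma_1 * \Gamma_2) \leq k$, then there is a family $\cL$ of
  subsets of $k$ such that $\Gamma_1$ is $\cL$-choosable and $\Gamma_2$ is
  $\cL^*$-choosable.
\end{lemma}

\begin{proof}
  Let $c$ be a Borel $k$-coloring of $\Free(X)$. Let $\cL$ consist of the sets
  $S \subseteq k$ such that $T_2$ forces $c^{-1}(S)$ from $0$. If
  $S \in \cL^*$, then $k \setminus S \notin \cL$, so $T_1$ forces $c^{-1}(S)$
  from $0$ by (F1). Thus the two assertions have the same proof, and we give
  it for $\Gamma_1$.

  Take a free Borel action of $\Gamma_1$ on $W$, a Borel
  $L \colon W \to \cL$, and an equivariant Borel $\varphi \colon W \to Z_1$.
  Fix a winning strategy for each member of $\cL$. Given $w \in W$, make each
  $\gamma \in \Gamma_1$ a root with label $0$, coalition $T_2$, and the
  strategy for $L(\gamma^{-1} \cdot w)$. Prescribe the value
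  $\varphi(w)(\gamma)$ at the site $(\gamma,1)$. A site in $\gamma T_2$ has
  smaller level as seen from $\gamma$ than from any other root. So along a
  chain of dependencies, the level seen from the owner never increases, and it
  drops when the owner changes. Hence all chains are finite. We obtain a
  configuration $x_w$, and the map $w \mapsto x_w$ is Borel and
  $\Gamma_1$-equivariant.

  If $x_w$ were not free, some $\gamma \in \Gamma_1$ would point into
  $\gamma\Gamma_2$ by Lemma~\ref{pointers}(1). Then $\gamma^{-1} \cdot x_w$
  would blame a sector of $T_2$, although it follows a winning strategy for
  $T_2$. So $x_w$ is free, and $w \mapsto c(x_w)$ is a Borel coloring with
  $c(x_w) \in L(w)$.
\end{proof}

Our second lemma allows several roots to share the sectors around a block.
Assume that each $\Gamma_i$ is finite cyclic. A \define{spine} is either a
single block, or the set of blocks on a bi-infinite path in $T$. If $u$ is a
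vertex of a block of the spine, the \define{branch} at $u$ is the set of sites
located in the component of $u$ when the spine is deleted from $T$.

A \define{layout} on a spine consists of the following choices. Some vertices
of its blocks are roots, including all those that lie in two of its blocks.
The other vertices of its blocks are \define{passive}. Each root owns its
branch, apart from its own label. For each block $B$ of the spine, the sites
located at $B$ are all given to one root in $B$, and each passive branch of
$B$ is given to a root in $B$. We require that the passive vertices of $B$ are
consecutive around the cycle $B$, or else that their branches all have the
same owner. The sites owned by a root $v$ form a set $vY_v$, where $Y_v$ is a
coalition.

\begin{lemma}\label{main_path}
  Take a layout, and for each root $v$ a strategy by which $Y_v$ forces a set
  $A_v$ from $q_v$. If the spine is infinite, assume that the $q_v$ are
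  unbounded in both directions along its path. Then the strategies combine to
  give a free configuration $x$ with $v^{-1} \cdot x \in A_v$ for every root
  $v$.
\end{lemma}

\begin{proof}
  For a root $v$ and a site $s \neq (v,0)$, let $\kappa_v(s) = (\ell,i)$,
  where $v^{-1}s$ has level $\ell$ and lies in $T_i$. Order these pairs
  lexicographically. The number $\ell$ counts the blocks strictly between $v$
  and the location of $s$ in $T$. So if $w$ owns $s$ and $v$ is another root,
  then $\kappa_w(s) \leq \kappa_v(s)$. Equality holds only if $v$ and $w$ lie
  in one block $B$ of the spine, and $s$ is located at $B$ or lies in a
  passive branch of $B$.

  Suppose $s_0, s_1, \ldots$ is an infinite chain of dependencies, with owners
  $v_n$. The owner changes infinitely often, since each site has finitely many
  predecessors in a given game. We have
  \[\kappa_{v_{n+1}}(s_{n+1}) \leq \kappa_{v_n}(s_{n+1})
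  \leq \kappa_{v_n}(s_n),\]
  so these pairs eventually have a constant value $(\ell,i)$. From then on,
  all the $v_n$ lie in one block $B$ of the spine, of index $i$. The sites
  located at $B$ have a single owner, so $\ell > 0$ and the $s_n$ lie in
  passive branches of $B$. As these have several owners, the passive vertices
  of $B$ are consecutive. Every root in $B$ therefore puts their branches in
  the same order. Hence the $s_n$ eventually stay in one branch, which is a
  contradiction. So the strategies combine to give a configuration $x$.

  Since the strategies are winning, it remains to show that $x$ is free.
  Suppose not. No root is blamed in its own game, so each root points into a
  block of the spine. For such a block $B$, let $w(B)$ be its exit if that is
  a root, and otherwise the owner of the branch at its exit. Then $w(B)$ does
  not point into $B$. In the first case this is Lemma~\ref{pointers}(1), and
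  in the second case $w(B)$ would be blamed.

  Thus $w(B)$ points into another block $B'$ of the spine, and
  $w(B') \neq w(B)$. This is impossible if the spine is a single block.
  Otherwise we can repeat it, and obtain a ray along the spine on which each
  vertex points into the next block. This contradicts
  Lemma~\ref{pointers}(2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pointers}]
  Form a bipartite graph $H$ by joining each non-free configuration $y$ to the
  $r$ pairs $(i,\Gamma_i \cdot y)$, which we call orbit nodes. For non-free
  $x$, the map $g \mapsto g^{-1} \cdot x$ extends to a covering map from $T$
  onto a component of $H$, because each $\Gamma_i$ acts freely. This map is
  not injective, so every component of $H$ contains a cycle. We will make our
  choices in $H$ and lift them to $T$.

  Attach to each cycle the finite set consisting of its configurations and the
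  members of its finite orbit nodes. By~\cite[Lemma 7.3]{KM}, the finite
  subsets of $G$-orbits have a Borel $\N$-coloring in which distinct sets that
  intersect get different colors. In each component, take the attached sets of
  least color. For each of them, choose and orient one of the finitely many
  cycles to which it is attached. Distinct chosen cycles then have disjoint
  attached sets. Let $\rho$ denote distance in $H$ to the chosen cycles.

  A configuration on a chosen cycle points to the next node of that cycle. Any
  other configuration points to a neighbor with least $\rho$, and among those
  to the one of least index. The exit of a finite orbit node on a chosen cycle
  is the next node of that cycle. The exit of any other finite orbit node is a
  member with least $\rho$, with ties broken by a Borel linear order.

  For (1), consider any orbit node. If it is on a chosen cycle, the next
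  configuration on that cycle does not point to it. If not, a member with
  least $\rho$ does not point to it.

  For (2), identify the ray with its image in $H$. We have
  $\rho(B_{n+1}) \leq \rho(B_n)$, and if these are equal and positive, then
  $B_{n+1}$ has smaller index than $B_n$. So eventually $\rho(B_n) = 0$.
  Consecutive $B_n$ share a member, so they eventually lie on a single chosen
  cycle. Hence there are only finitely many configurations
  $v_n^{-1} \cdot x$, and only finitely many labels $x(v_n,0)$.
\end{proof}

\section{Applications of list colorings}
\label{sec:lists}

Suppose $\Gamma$ is $\cL$-choosable, where $\cL$ is a family of subsets of
$k$. Considering constant lists shows that each member of $\cL$ has at least
$a = \chi_B(\Gamma)$ elements. So every set of size $k-a+1$ is in $\cL^*$. By
Lemma~\ref{main_list}, we conclude that
\begin{equation}\label{threshold}
  \chi_B(\Gamma * \Delta) \leq k \quad \text{implies that $\Delta$ is
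  $(k-a+1,k)$-choosable.}
\end{equation}
The same conclusion holds for $k = \lambda(\Gamma,\Delta)$. A greedy argument
gives a partial converse.

\begin{prop}\label{greedy}
  If $\Gamma$ has degree $d$, and $\Delta$ is finite and
  $(k-d,k)$-choosable, then $\chi_B(\Gamma * \Delta) \leq k$.
\end{prop}

\begin{proof}
  In a free Borel action of $\Gamma*\Delta$, join two $\Delta$-orbits if there
  is an edge between them. This graph has bounded degree, so it has a finite
  Borel coloring~\cite{KST}. Treat its color classes in turn. When we reach an
  orbit, each of its points has at most $d$ colored neighbors, so we can color
  the whole orbit.
\end{proof}

\begin{lemma}\label{blowup}
  Let $\Delta$ be finite, let $\cL$ be a family of subsets of $k$, and let
  $m \geq 2^k$. Then $\Delta[m]$ is $\cL$-choosable if and only if there is a
  map $S \colon \Delta \to \cL^*$ taking adjacent elements to disjoint sets.
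\end{lemma}

\begin{proof}
  Given $S$, color each vertex of $\{\delta\} \times \Z/m\Z$ with an element
  of its list that lies in $S(\delta)$. Conversely, assign lists so that every
  member of $\cL$ occurs in each set $\{\delta\} \times \Z/m\Z$. Take a
  coloring from these lists, and let $S(\delta)$ consist of the colors used on
  that set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{list_bound}]
  Let $k = \lambda(\Gamma,\Delta)$, as witnessed by $\cL$. The first
  inequality is Lemma~\ref{main_list}, and it implies $k \leq ab$. Since
  $\Delta$ is $(k-a+1,k)$-choosable, we have $k - a + 1 \geq b$, which is the
  second inequality. Equality in case (1) follows from
  Proposition~\ref{greedy}.

  In case (2), Lemma~\ref{blowup} applied to $\cL^*$ assigns members of
  $\cL^{**}$ to the elements of $\Delta$ so that adjacent elements get
  disjoint sets. Shrinking them, we may assume they are in $\cL$. In a free
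  Borel action of $\Gamma * \Delta$, copy this assignment to each
  $\Delta$-orbit in a Borel way. Since $\Gamma$ is $\cL$-choosable, its action
  has a Borel coloring from these lists. This is also a coloring for the
  action of $\Delta$.
\end{proof}

For groups of large degree we use a version of Alon's argument that such
graphs have large choice number~\cite{Alon}.

\begin{lemma}\label{random}
  Fix a nonempty family $\cL$ of subsets of $k$. Give the vertices of a
  $d$-regular graph on $N$ vertices independent uniformly random lists from
  $\cL$. With probability tending to $1$ as $d \to \infty$, the following
  holds. For every coloring $c$ from the lists, we can delete at most
  $3d^{-2/3}N$ vertices and give each remaining $v$ a set $S(v) \ni c(v)$ so
  that:
  \begin{enumerate}
    \item $k \setminus S(v) \in \cL^*$.
    \item If $u$ and $v$ are adjacent and $L, L' \in \cL$, then we can pick
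    distinct colors from $S(u) \cap L$ and $S(v) \cap L'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $M = |\cL|$. Put each vertex in a set $R$ independently with probability
  $p = d^{-3/4}$. Call $v$ good if $v \notin R$ and every member of $\cL$ is
  the list of a neighbor of $v$ in $R$. A vertex fails to be good with
  probability at most $p + M(1-p/M)^d = O(p)$. So with probability tending to
  $1$, all but $d^{-7/10}N$ vertices are good. Condition on such a choice of
  $R$ and its lists.

  For a coloring $c_0$ of $R$ from its lists and a good $v$, let $S(v)$ be the
  set of colors not used on the neighbors of $v$ in $R$. Then (1) holds. Call
  an edge between good vertices bad if (2) fails for it. With probability at
  least $M^{-2}$, the lists at the ends of a given bad edge prevent $c_0$ from
  being extended. So the probability that some $c_0$ has $d^{-2/3}N$ disjoint
  bad edges and can still be extended is at most
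  \[k^{d^{-7/10}N}\,(1-M^{-2})^{d^{-2/3}N},\]
  which tends to $0$ because $N > d$. Now given $c$, let $c_0$ be its
  restriction to $R$. Delete the vertices that are not good, and the vertices
  of a maximal set of disjoint bad edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
  For (1), let $\Delta = K_b[2^{ab}]$, and let $\cL$ witness
  $k = \lambda(\Gamma,\Delta) \leq ab$. By Lemma~\ref{blowup}, the family
  $\cL^{**}$ has $b$ pairwise disjoint members. Each has at least $a$
  elements, so $k \geq ab$.

  For (2), suppose $\chi_B(\Gamma*\Delta) \leq 2a-1$. Then $\Delta$ is
  $(a,2a-1)$-choosable by~\eqref{threshold}. Apply Lemma~\ref{random} to its
  Cayley graph. If the degree is large, some edge $uv$ survives the deletion.
  Then $S(v)$ and its complement both meet every $a$-element subset of $2a-1$,
  which is impossible.
\end{proof}

Before turning to $\Z^n$, we recall why $\chi_B(\Gamma) \geq 3$ for every
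infinite $\Gamma$. The words of even length form an infinite subgroup, which
acts ergodically on $2^\Gamma$ with the uniform product measure. The classes
of a Borel $2$-coloring would be invariant under this subgroup and have
measure $1/2$.

\begin{proof}[Proof of Theorem~\ref{lattices}]
  For the upper bound we may enlarge $m$ and $n$, since a free Borel action of
  a subgroup embeds in the induced action of the whole group. So let
  $m,n \geq 2$. Chandgotia and Unger~\cite[Theorem 2.1]{CU} show that the
  graph of any free Borel action of $\Z^n$ has a Borel homomorphism to any
  finite nonbipartite graph. Given a free Borel action of $\Z^m * \Z^n$, take
  such homomorphisms $\varphi$ and $\psi$ to the cycle $\Z/7\Z$, one for each
  factor. For $t \in \Z/7\Z$, let
  \[A_t = \{3t, 3t+1, 3t+2\} \quad \text{and} \quad B_t = \{t,t+2,t+4\}.\]
  Then $A_t \cap A_{t+1} = B_t \cap B_{t+1} = \emptyset$, while each $A_s$
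  meets each $B_t$. So choosing the color of $x$ from
  $A_{\varphi(x)} \cap B_{\psi(x)}$ gives a Borel $7$-coloring.

  For the lower bound, by~\eqref{threshold} it is enough to show that $\Z^n$
  is not $(4,6)$-choosable for large $n$. Apply Lemma~\ref{random} to the cube
  $\{0,1\}^n$ with these lists. On a surviving edge $uv$, the sets $S(u)$ and
  $S(v)$ have size exactly $3$. They are also disjoint, since a common color
  $\alpha$ would make (2) fail for the lists
  $(6 \setminus S(u)) \cup \{\alpha\}$ and
  $(6 \setminus S(v)) \cup \{\alpha\}$. By Harper's isoperimetric
  inequality~\cite{Harper}, deleting $o(2^n/\sqrt{n})$ vertices from the cube
  leaves a component with $(1-o(1))2^n$ vertices. So with high probability,
  every coloring from the lists uses a set of three colors on almost all even
  vertices, and the other three colors on almost all odd vertices.

  Take three independent random list assignments $L_0, L_1, L_2$ on
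  $\{0,1\}^{n-1}$. With high probability, any two of them placed on opposite
  facets of $\{0,1\}^n$ have the property just described, and each $L_j$ gives
  every list to at least $5$ percent of the even vertices. Fix such
  assignments. Let $\Z \times \Z^{n-1}$ act on $\Free(2^\Z) \times \Z^{n-1}$,
  and let $j$ be a Borel $3$-coloring of $\Free(2^\Z)$. Give $(w,u)$ the list
  $L_{j(w)}(u)$ when $u \in \{0,1\}^{n-1}$, and a fixed list otherwise.

  Suppose there is a Borel coloring from these lists. For each $w$, some set
  $A(w)$ of three colors is used on at least $99$ percent of the points
  $(w,u)$ with $u \in \{0,1\}^{n-1}$ even. This set is unique, since any two
  colors are both missing from some list. For adjacent $w$ and $w'$, the sets
  $A(w)$ and $A(w')$ are complementary. So asking whether $0 \in A(w)$ gives a
  Borel $2$-coloring of $\Free(2^\Z)$, a contradiction.
\end{proof}

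The Kneser graph $\KG(k,b)$ has as vertices the $b$-element subsets of $k$,
with disjoint sets adjacent. Lov\'asz~\cite{Lovasz} showed that its chromatic
number is $k-2b+2$ for $k \geq 2b$.

\begin{proof}[Proof of Theorem~\ref{range}]
  For $k = a+b-1$, use $K_a$ and $K_b$. For $k = a+b$, use
  $\Z/4\Z * (\Z/2\Z)^{*(a-2)}$ and $\Z/4\Z * (\Z/2\Z)^{*(b-2)}$, and apply
  Theorem~\ref{cyclic}, which is proved in the next section.

  Now let $a + 2b - 2 \leq k \leq ab$, and let $H$ be the categorical product
  $K_a \times \KG(k,b)$. The graph $\KG(a+2b-2,b)$ has chromatic number $a$
  and maps homomorphically to both factors. So $H$ has chromatic number $a$.
  Next, consider the subgraph of $\KG(k,b)$ on the $k$ cyclic intervals
  $\{i, \ldots, i+b-1\}$. It is colored with at most $a$ colors by
  $i \mapsto \lfloor i/b \rfloor$, so it maps to $H$. Its independent sets
  have at most $b$ elements, so by counting it does not map to $\KG(k',b)$ for
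  $k' < k$. Thus $k$ is the least $k'$ such that $H$ maps to $\KG(k',b)$.

  The graph $H$ is vertex transitive. Fix a vertex $v$, and let $\Delta_0$ be
  the group generated and marked by the automorphisms that take $v$ to a
  neighbor of $v$. Its Cayley graph maps homomorphically to $H$ by
  $g \mapsto gv$, and any section of this map is a homomorphism from the
  component of $v$. All components of $H$ are isomorphic, so $H$ and this
  Cayley graph each map to the other. Let $\Gamma = \Delta_0[2^{ab}]$, so that
  $\chi_B(\Gamma) = a$. By~\eqref{threshold} and Proposition~\ref{greedy},
  $\chi_B(K_b * \Gamma)$ is the least $k'$ such that $\Gamma$ is
  $(k'-b+1,k')$-choosable. By Lemma~\ref{blowup}, this is the least $k'$ such
  that $H$ maps to $\KG(k',b)$, which is $k$.
\end{proof}

\section{Free products of cyclic groups}
\label{sec:cyclic}

We now come to the lower bounds that list colorings do not detect. Each
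contradiction will come from the following form of the usual argument that the
shift of $\Z$ has no Borel $2$-coloring.

\begin{lemma}\label{parity}
  Let $\Sigma$ be a countable discrete set, let
  $\epsilon \colon \Sigma \to \Z/2\Z$ be onto, and let $\sigma$ be the shift
  on $\Sigma^\Z$. There is no Borel function $f$ from an invariant comeager
  Borel set to $\Z/2\Z$ with $f(\sigma\omega) = f(\omega) +
  \epsilon(\omega_0)$ for all $\omega$.
\end{lemma}

\begin{proof}
  Such an $f$ is constant on a comeager subset of some basic open set $U$. For
  large $n$, the $\omega \in U \cap \sigma^{-n}U$ with
  $\epsilon(\omega_0) + \cdots + \epsilon(\omega_{n-1}) = 1$ form a nonempty
  open set. A generic point of it has both $f(\sigma^n\omega) = f(\omega)$ and
  $f(\sigma^n\omega) = f(\omega)+1$.
\end{proof}

Until the end of the proof of Theorem~\ref{four}, let $r \geq 2$ and let
$\Gamma_i = \langle g_i \rangle$ have even order $m_i \geq 4$. Suppose $c$ is
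a Borel $(2r-1)$-coloring of $\Free(X)$, and write
$c_x(g) = c(g^{-1} \cdot x)$. We will only use payoff sets defined by
conditions on the restriction of $c_x$ to
$\Gamma_1 \cup \cdots \cup \Gamma_r$. There are finitely many such sets and
finitely many coalitions. So we can fix an infinite $Q \subseteq \N$ such that
the winner of each game is the same for all $q \in Q$. From now on, forcing
means forcing from the elements of $Q$.

Say a coalition \define{kills} a set $P$ of colors if it forces
$c(x) \notin P$. By (F1), if $Y$ does not kill $P$, then $\comp{Y}$ forces
$c(x) \in P$. The coalition of all sectors cannot force the empty set. So by
(F2) and (F3), sets killed by disjoint coalitions cannot cover all the colors.

We first show that half of a cycle is enough to kill one color.

\begin{lemma}\label{half}
  For each $i$ and each color $\alpha$, there is an
  $h_i \in \{g_i, g_i^{-1}\}$ such that
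  $C_i \cup [h_i] \cup \cdots \cup [h_i^{m_i/2}]$ kills $\{\alpha\}$.
\end{lemma}

\begin{proof}
  Write $g = g_i$ and $m = m_i$. By (F3), it is enough to show that one of
  \[Y = C_i \cup [g] \cup \cdots \cup [g^{m/2}] \quad \text{and} \quad
  Y' = [g^{-1}] \cup \cdots \cup [g^{-m/2}]\]
  kills $\{\alpha\}$. Take the layout on the block $\Gamma_i$ with roots $e$
  and $g$, where $g$ owns the block and the branches at
  $g^2, \ldots, g^{m/2}$, and $e$ owns the other passive branches. The
  coalitions of $e$ and $g$ are $\comp{Y}$ and $\comp{(Y')}$. If both forced
  $c(x) = \alpha$, then Lemma~\ref{main_path} would give an $x$ with
  $c_x(e) = c_x(g)$.
\end{proof}

Once $\alpha$ and the $h_i$ have been chosen, we split $T_i$ into two
coalitions by letting
\[U_i(n) = C_i \cup [h_i] \cup \cdots \cup [h_i^{m_i/2+n}] \quad \text{and}
\quad V_i(n) = T_i \setminus U_i(n)\]
for $0 \leq n < m_i/2$. Thus $U_i(0)$ kills $\{\alpha\}$. The next lemma finds
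arcs in two different cycles that together kill a pair of colors.

\begin{lemma}\label{top}
  Let $J$ be a set of at least two indices, and suppose $2 \leq n < m_i/2$ for
  all $i \in J$. Let $P$ be a pair of colors that is not killed by $T_i$ for
  any $i \in J$. Then there is a $j \in J$ such that $V_i(n-2) \cup U_j(n)$
  kills $P$ for every $i \in J \setminus \{j\}$.
\end{lemma}

\begin{proof}
  Suppose not. Then there is a periodic sequence $(i_l)_{l \in \Z}$ in $J$,
  with period $t$ say, such that $i_{l-1} \neq i_l$ and
  $V_{i_{l-1}}(n-2) \cup U_{i_l}(n)$ does not kill $P$ for any $l$. Take any
  $z \in \{1,2\}^\Z$, and any $q \in Q^\Z$ that is unbounded in both
  directions. Define
  \begin{equation}\label{path}
    v_0 = e, \qquad v_{l+1} = v_l h_{i_l}^{z_l}, \qquad
    B_l = v_l\Gamma_{i_l}.
  \end{equation}
  The blocks $B_l$ form a spine, and we make a layout on it. Fix $l$, and
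  write $h = h_{i_l}$ and $m = m_{i_l}$. The roots in $B_l$ are the $v_lh^s$
  with $0 \leq s \leq z_l$, so the passive vertices are consecutive. The root
  $v_{l+1}$ owns the block $B_l$ and the branches at $v_lh^s$ for
  $z_l < s \leq m/2+n$. The root $v_l$ owns the branches at $v_lh^s$ for
  $m/2 + n < s < m$.

  The coalition of $v_l$ is the complement of
  $V_{i_{l-1}}(n - z_{l-1}) \cup U_{i_l}(n)$. Since
  $V_i(n-1) \subseteq V_i(n-2)$, it forces $c(x) \in P$ by (F1) and (F3). If
  $z_l = 2$, the middle root $v_lh$ has coalition $\comp{T_{i_l}}$, which also
  forces $c(x) \in P$. Give $v_l$ the label $q_l$, and give the middle roots
  the label $\min Q$. Use one fixed winning strategy for each coalition and
  label. Lemma~\ref{main_path} gives a configuration $x$, depending in a Borel
  way on $(z,q)$, in which every root has its color in $P$.

  The roots form a path in the Cayley graph, so their colors alternate. Hence
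  $c_x(v_t) \neq c_x(e)$ exactly when $z_0 + \cdots + z_{t-1}$ is odd. Also,
  shifting $(z,q)$ by $t$ places replaces $x$ by $v_t^{-1} \cdot x$. So the
  map $(z,q) \mapsto c(x) \in P$ contradicts Lemma~\ref{parity}, with
  $\Sigma = (\{1,2\} \times Q)^t$.
\end{proof}

\begin{thm}\label{long}
  If $m_i \geq 4r-2$ for all $i$, then
  $\chi_B(\Gamma_1 * \cdots * \Gamma_r) \geq 2r$.
\end{thm}

\begin{proof}
  Suppose $c$ is as above. Take a maximal collection of disjoint pairs of
  colors that are killed by distinct coalitions $T_i$. It has at most $r-1$
  members. Let $J$ be the set of unused indices, and write $|J| = s+1$. There
  are $2s+1$ unused colors, which we divide into a single color $\alpha$ and
  pairs $P_1, \ldots, P_s$. No $T_i$ with $i \in J$ kills any of these pairs.
  Choose the $h_i$ by applying Lemma~\ref{half} to $\alpha$.

  We choose distinct $j_s, j_{s-1}, \ldots, j_1 \in J$ in this order. To
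  choose $j_u$, apply Lemma~\ref{top} to the $u+1$ indices not yet chosen,
  with $P = P_u$ and $n = 2u$. This is allowed, since
  $2u \leq 2r-2 < m_i/2$. Let $j_0$ be the index left at the end. Then
  $U_{j_0}(0)$ kills $\{\alpha\}$, and
  \[V_{j_{u-1}}(2u-2) \cup U_{j_u}(2u) \text{ kills } P_u
  \qquad (1 \leq u \leq s).\]
  These coalitions are disjoint from each other, and from the $T_i$ with
  $i \notin J$. So disjoint coalitions kill sets that cover all the colors,
  which is a contradiction.
\end{proof}

A cycle of length $4$ is too short for Lemma~\ref{top}. For two factors, we
can replace the step of length two in that proof by a step across a diagonal.

\begin{thm}\label{four}
  For every even $m \geq 4$, we have $\chi_B(\Z/4\Z * \Z/m\Z) \geq 4$.
\end{thm}

\begin{proof}
  Here $r = 2$ and $m_1 = 4$, and we suppose $c$ uses three colors. Write
  $g = g_1$. We claim that $E = C_1 \cup [g] \cup [g^3]$ forces
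  $c_x(e) = c_x(g^2)$. If not, $\comp{E} = T_2 \cup [g^2]$ forces
  $c_x(e) \neq c_x(g^2)$. Take the layout on $\Gamma_1$ with roots $e$ and
  $g$, where $e$ owns the block and the branch at $g^2$, and $g$ owns the
  branch at $g^3$. Both coalitions contain $\comp{E}$. So (F3) and
  Lemma~\ref{main_path} give an $x$ with $c_x(e) \neq c_x(g^2)$ and
  $c_x(g) \neq c_x(g^3)$. Then $c_x$ takes four values on $\Gamma_1$. This
  contradiction proves the claim.

  Fix a color $\alpha$, and choose $h_1$ and $h_2$ by Lemma~\ref{half}. For
  even $l$, let $i_l = 1$ and take any $z_l \in \{1,2\}$. For odd $l$, let
  $i_l = 2$ and $z_l = 1$. Define a spine by~\eqref{path}. This time the only
  roots are the $v_l$, and $v_{l+1}$ owns $B_l$ and all its passive branches.
  If $z_l = 1$, the coalition of $v_{l+1}$ contains $U_{i_l}(0)$, and we use a
  strategy that kills $\{\alpha\}$. If $z_l = 2$, the coalition is $E$, and we
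  use the strategy from the claim. Give the $v_l$ labels $q_l \in Q$ that are
  unbounded in both directions, and apply Lemma~\ref{main_path}.

  In the resulting $x$, we have $c_x(v_{l+1}) = c_x(v_l)$ when $z_l = 2$, and
  $c_x(v_{l+1}) \notin \{\alpha, c_x(v_l)\}$ when $z_l = 1$. Since $z_l = 1$
  for all odd $l$, no $v_l$ has color $\alpha$. So only two colors appear on
  the $v_l$, and the color changes exactly when $z_l = 1$. As before, the map
  $(z,q) \mapsto c(x)$ contradicts Lemma~\ref{parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
  We may assume $G$ has at least two factors. Even cycles can be colored from
  lists of size two, so Proposition~\ref{greedy} gives $\chi_B(G) \leq d$.
  (This is the use of even cycles familiar from Brooks's theorem;
  see~\cite{CMT} for the Borel setting.)

  The free product of the $r$ distinguished factors has Borel chromatic number
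  at least $2r$. This is trivial for $r = 1$, and otherwise follows from
  Theorems~\ref{long} and~\ref{four}. The other factors have total degree
  $d - 2r$, and the Borel chromatic number of each exceeds its degree by one.
  Adding them one at a time, we get $\chi_B(G) \geq d$ from
  Theorem~\ref{marks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bipartite}]
  Both groups are finite and have bipartite Cayley graphs, and
  $\chi_B(\Gamma*\Delta) \in \{3,4\}$. If the total degree is at most $3$,
  then one Cayley graph is an edge and the other is an edge or an even cycle.
  So Proposition~\ref{greedy} gives a Borel $3$-coloring.

  Suppose both groups have degree $2$, so their Cayley graphs are cycles of
  even lengths $m$ and $n$. In a free Borel action of $\Z/m\Z * \Z/n\Z$,
  identify each orbit of each factor with the corresponding Cayley graph in a
  Borel way. This gives an action of $\Gamma*\Delta$ with the same graph. It
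  is free, since the factors act freely and have the same orbits as before. So
  Theorem~\ref{cyclic} applies.

  Finally, suppose the Cayley graph $H$ of $\Delta$ has degree $d \geq 3$ and
  $N$ vertices. By~\eqref{threshold}, it is enough to show that $H$ is not
  $(2,3)$-choosable. If $N < 8$, then $H = K_{3,3}$, and we put all three
  lists on each side. Otherwise, let $C$ be a shortest cycle. If $C$ has
  length at least $6$, no other vertex has two neighbors on $C$, so $H - C$
  has minimum degree at least $2$. If $C$ has length $4$, the number of edges
  of $H - C$ minus its number of vertices is $(d-2)(N-8)/2 \geq 0$. In both
  cases there is a cycle $C'$ disjoint from $C$.

  An even cycle can forbid any color $\alpha$ at one of its vertices: give its
  other vertices, in order, the lists
  $\{\alpha,\beta\}, \{\beta,\gamma\}, \ldots, \{\beta,\gamma\},
  \{\gamma,\alpha\}$, where $\beta$ and $\gamma$ are the other colors. Now
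  take a shortest path from $C$ to $C'$, and give all its vertices the list
  $\{0,1\}$. This path has two colorings. Use $C$ to forbid one of them and
  $C'$ to forbid the other.
\end{proof}

Without any hypothesis on the orders in Theorem~\ref{cyclic}, grouping the $r$
distinguished factors in pairs gives
$d + 1 - \lceil r/2 \rceil \leq \chi_B(G) \leq d$. The first case left open is
$(\Z/4\Z)^{*3}$, whose Borel chromatic number is $5$ or $6$.

\begin{question}
  Is $\chi_B((\Z/m\Z)^{*r}) = 2r$ for all even $m \geq 4$ and all $r$?
\end{question}

Theorem~\ref{range} gives the whole interval of Theorem~\ref{marks} when
$b \leq 3$.

\begin{question}
  If $a \geq b \geq 4$ and $a + b < k < a+2b-2$, are there marked groups with
  $\chi_B(\Gamma) = a$, $\chi_B(\Delta) = b$, and
  $\chi_B(\Gamma*\Delta) = k$?
\end{question}

\end{document}
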